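\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bp}{bp}

\title{The asymptotic number of neighborly boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n(k,d)$ be the maximum size of a $k$-neighborly family of axis-aligned boxes in $\mathbb R^d$. Equivalently, it is the largest order of a complete graph that can be covered by $d$ bicliques with every edge covered at least once and at most $k$ times. We prove that
\[
n(k,d)=(1+o(1))\,\frac{2^{k-1}}{k!}\,d^k
\]
for every fixed $k$, and more generally for $k=o(d^{1/21})$. For fixed $k$ this improves the best known lower bound by the factor $2^{k-1}$ and shows that the upper bound of Huang and Sudakov is asymptotically sharp. It settles the three conjectures of Alon, Grytczuk, Kisielewicz and Przes\l awski: one is true and two are false. We also improve the known upper bounds exponentially when $k/d\to\alpha\in[0.1,2/3)$, and determine the exponential growth rate of $n(k,d)$ for all $\alpha\ge 2-\sqrt2$.
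\end{abstract}

\maketitle

\section{Introduction}

A family of axis-aligned boxes in $\mathbb R^d$ is \emph{$k$-neighborly} if any two of its members intersect in a set of dimension at least $d-k$ and at most $d-1$. For $1\le k\le d$, let $n(k,d)$ be the maximum size of such a family.

We use the standard combinatorial reformulation \cite{Alon}, \cite[Section 2.2]{AGKP}. Let $S=\{0,1,*\}$, where $*$ is called a \emph{joker}. For $x,y\in S^d$, let $\dist(x,y)$ be the number of $i$ with $\{x_i,y_i\}=\{0,1\}$. Call $F\subseteq S^d$ \emph{$k$-neighborly} if $1\le\dist(x,y)\le k$ for all distinct $x,y\in F$. Then $n(k,d)$ is the maximum size of a $k$-neighborly $F\subseteq S^d$. It is also the largest $n$ with $\bp_k(K_n)\le d$, where $\bp_k(K_n)$ is the least number of bicliques covering every edge of $K_n$ at least once and at most $k$ times.

Throughout, $[m]=\{1,\dots,m\}$, $\log$ is to base $2$, and $h$ is the binary entropy function.

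\subsection{Small $k$}
Zaks \cite{Zaks} deduced $n(1,d)=d+1$ from the Graham--Pollak theorem \cite{GP}. Alon \cite{Alon} showed that $n(k,d)=\Theta(d^k)$ for fixed $k$. Huang and Sudakov \cite{HS} proved that, for all $1\le k\le d$,
\begin{equation}\label{eq:HS}
n(k,d)\le 1+\sum_{i=1}^k 2^{i-1}\binom di .
\end{equation}
Alon, Grytczuk, Kisielewicz and Przes\l awski \cite[Theorem 2]{AGKP} proved that $n(k,d)\ge(1-o(1))d^k/k!$ for fixed $k$. For $k=2$, Grytczuk, Kisielewicz and Przes\l awski \cite{GKP1} improved the lower order terms. They showed that $n(2,d)\ge b(d)$ for an explicit function $b(d)=d^2/2-\Theta(d\log d)$, and conjectured equality.

These results leave a gap of a factor $2^{k-1}$. The limit of $n(k,d)/d^k$ was not known to exist for any $k\ge2$, and the value $1/k!$ was suggested in \cite{GKP1,GKP2}. Our main result closes the gap at the upper end.

\begin{theorem}\label{thm:main}
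For all $k\ge1$ and $d\ge 15^{20}k$,
\[
\Bigl(1-15\,(k/d)^{1/20}\Bigr)^k\,\frac{2^{k-1}d^k}{k!}\ \le\ n(k,d)\ \le\ \Bigl(1+\frac kd\Bigr)^k\,\frac{2^{k-1}d^k}{k!}.
\]
In particular, $n(k,d)=(1+o(1))\,2^{k-1}d^k/k!$ whenever $d\to\infty$ and $k=o(d^{1/21})$.
\end{theorem}

The new part is the lower bound; the upper bound is a consequence of \eqref{eq:HS}. For coverings we obtain an asymptotic formula in a wider range.

\begin{corollary}\label{cor:bp}
If $n\to\infty$ and $1\le k=o(\log n)$, then
\[
\bp_k(K_n)=(1+o(1))\bigl(k!\,n/2^{k-1}\bigr)^{1/k}.
\]
For example, $\bp_2(K_n)=(1+o(1))\sqrt n$.
\end{corollary}

Theorem \ref{thm:main} also decides the conjectures of \cite{AGKP} and \cite{GKP1}. The definition of a total lamination is recalled in Section \ref{sec:cons}.

\begin{corollary}\label{cor:conj}
Fix $k\ge2$.
\begin{enumerate}
\item[(a)] The limit $g_k=\lim_{d\to\infty}n(k,d)/d^k$ exists and equals $2^{k-1}/k!$. This proves \cite[Conjecture 3]{AGKP}.
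\item[(b)] The inequality $n(k,d)\le n(k-1,d-1)+n(k,d-1)$ fails for infinitely many $d$. This disproves \cite[Conjecture 2]{AGKP}.
\item[(c)] For all large $d$, no $k$-neighborly total lamination in $S^d$ has size $n(k,d)$. This disproves \cite[Conjecture 1]{AGKP}.
\item[(d)] For all large $d$ we have $n(2,d)>b(d)$. This disproves \cite[Conjecture 3]{GKP1}.
\end{enumerate}
\end{corollary}

\subsection{Large $k$}
Suppose now that $k/d\to\alpha\in(0,1]$. A Hamming ball of radius $\lfloor k/2\rfloor$ shows that $n(k,d)\ge2^{(h(\alpha/2)-o(1))d}$. Using Kleitman's diameter theorem, \cite[Theorem 1]{AGKP} gave an upper bound that is exponentially smaller than $2^d$ for every $\alpha<1$. It was refined in \cite[Section 2.7]{AGKP} and by Cheng, Wang, Xu and Yip \cite{CWXY}. On the exponential scale, the refined bounds match the Hamming ball for $\alpha\ge2/3$. For $0.1\le\alpha\le 2/3$, these bounds and \eqref{eq:HS} give
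\begin{equation}\label{eq:old}
\frac1d\log n(k,d)\le\min\Bigl\{\alpha+h(\alpha),\ \log\frac32+\frac\alpha2\Bigr\}+o(1).
\end{equation}
When $d-k$ is fixed, the asymptotics of $n(k,d)$ were found in \cite{GKP2}. Our second result is the following.

\begin{theorem}\label{thm:upper}
For all $1\le k\le d$ and all $u\in[\sqrt2-1,1]$,
\[
n(k,d)\le(1+u)^d\,u^{-k/2}.
\]
In particular, $n(k,d)\le2^{d/2}(1+\sqrt2)^{k/2}$ for all $k$, and $n(k,d)\le 2^{d\,h(k/(2d))}$ for $k\ge(2-\sqrt2)d$. If $k/d\to\alpha\in[2-\sqrt2,1]$, then $\frac1d\log n(k,d)\to h(\alpha/2)$.
\end{theorem}

The choice $u=1/2$ gives the second term in \eqref{eq:old}, and this choice is optimal only for $\alpha=2/3$. Moreover, $\frac12+\frac\alpha2\log(1+\sqrt2)<\alpha+h(\alpha)$ on $[0.1,2/3]$; by concavity it suffices to check the two endpoints. So Theorem \ref{thm:upper} is an exponential improvement for every $\alpha\in[0.1,2/3)$. It extends the range in which the growth rate is known from $\alpha\ge2/3$ to $\alpha\ge2-\sqrt2=0.585\ldots$

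Apart from \eqref{eq:HS} and the reformulation above, the proofs are self-contained. We have not optimized the constants in Theorem \ref{thm:main}.

\section{The construction}\label{sec:constr}

We begin with some motivation, which is not needed for the proof. The quadratic form of a biclique is a difference of two squares. The main term $2^{k-1}\binom dk$ of \eqref{eq:HS} can be viewed as counting the ways to choose $k$ bicliques and one square from each, with a prescribed product of signs. Constructions assembled from partitions of cliques exploit only one square of each biclique. We exploit the second squares as well, two at a time (Lemmas \ref{lem:pair} and \ref{lem:tuples}), and arrange that the same bicliques serve both purposes (Proposition \ref{prop:lift}).

A \emph{biclique} on a set $V$ is a pair $(A,B)$ of disjoint, possibly empty, subsets of $V$. It covers the pairs $\{a,b\}$ with $a\in A$ and $b\in B$. A list of bicliques $(A_i,B_i)$, $i\in[L]$, defines a map $c\colon V\to S^L$: put $c(v)_i=0$ if $v\in A_i$, $c(v)_i=1$ if $v\in B_i$, and $c(v)_i=*$ otherwise. Then $\dist(c(v),c(v'))$ is the number of bicliques in the list that cover $\{v,v'\}$.

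\begin{lemma}\label{lem:star}
Suppose that the vertices of a graph are labelled by elements of $[r]$, that vertices with equal labels are nonadjacent, and that the adjacency of two vertices depends only on their labels. Then the edge set can be partitioned into at most $r$ bicliques.
\end{lemma}

\begin{proof}
For $j\in[r]$, let $A_j$ be the set of vertices with label $j$, and let $B_j$ be the set of their neighbors with label greater than $j$.
\end{proof}

\subsection{An auxiliary graph}
Fix an integer $t\ge2$ and put
\[
q=t^4,\qquad \Omega=[t^3]\times[t^2]\times[t^2]\times[t],\qquad\text{so that }|\Omega|=q^2 .
\]
Let $X_0=[q]$ and $Y=\Omega\times\{1,2\}$, and let $X$ be the disjoint union of $X_0$ and $Y$. Note that $|X|\le3t^8$.

We define a map $\iota\colon X\to[q]$ and three maps $\varphi_1,\varphi_2,\varphi_3\colon Y\to[t^3]$. On $X_0$, the map $\iota$ is the identity. For $\omega=(\omega_1,\omega_2,\omega_3,\omega_4)\in\Omega$, the values are
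\[
\begin{array}{c|c|ccc}
x&\iota(x)&\varphi_1(x)&\varphi_2(x)&\varphi_3(x)\\ \hline
(\omega,1)&(\omega_1,\omega_4)&(\omega_2,\omega_4)&(\omega_3,\omega_4)&1\\
(\omega,2)&(\omega_2,\omega_3)&\omega_1&\omega_2&\omega_3
\end{array}
\]
Here we use fixed bijections to identify $[t^3]\times[t]$ and $[t^2]\times[t^2]$ with $[q]$, and $[t^2]\times[t]$ with $[t^3]$. For $x,y\in Y$ put
\[
D(x,y)=\sum_{j=1}^3\mathbf 1[\varphi_j(x)\ne\varphi_j(y)]\ -\ \mathbf 1[\iota(x)\ne\iota(y)].
\]
Two distinct elements $x,y\in X$ are \emph{adjacent}, written $x\sim y$, if at least one of them lies in $X_0$, or if both lie in $Y$ and $D(x,y)=1$.

\begin{lemma}\label{lem:pair}
If $\omega,\omega'\in\Omega$ are distinct, then $(\omega,1)\sim(\omega',1)$ or $(\omega,2)\sim(\omega',2)$.
\end{lemma}

\begin{proof}
Let $z_i=\mathbf 1[\omega_i\ne\omega_i']$ and $D_j=D((\omega,j),(\omega',j))$. If $z_4=1$, then $D_1=1+1-1=1$. So let $z_4=0$. Then $(z_1,z_2,z_3)\ne(0,0,0)$, and
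\[
D_1=z_2+z_3-z_1,\qquad D_2=z_1+z_2+z_3-\max(z_2,z_3)=z_1+z_2z_3 .
\]
If $z_1=0$, then either $z_2+z_3=1$ and $D_1=1$, or $z_2=z_3=1$ and $D_2=1$. If $z_1=1$, then either $z_2z_3=0$ and $D_2=1$, or $z_2=z_3=1$ and $D_1=1$.
\end{proof}

\begin{lemma}\label{lem:tuples}
For every $k\ge1$ there is a set $C\subseteq X^k$ of size $2^{k-1}q^k$ such that any two distinct members of $C$ are adjacent in at least one coordinate.
\end{lemma}

\begin{proof}
Let $T=\{i_1<\dots<i_{2s}\}$ be a subset of $[k]$ of even size, possibly empty. Let $C_T$ consist of all tuples $(x_1,\dots,x_k)$ such that $x_i\in X_0$ for $i\notin T$ and, for each $r\in[s]$,
\[
(x_{i_{2r-1}},x_{i_{2r}})=\bigl((\omega^{(r)},1),(\omega^{(r)},2)\bigr)\quad\text{for some }\omega^{(r)}\in\Omega.
\]
Then $|C_T|=q^{k-2s}|\Omega|^s=q^k$. Let $C$ be the union of these $2^{k-1}$ disjoint sets.

If $T\ne T'$, then a member of $C_T$ and a member of $C_{T'}$ are adjacent in every coordinate $i\in T\triangle T'$, because one entry lies in $X_0$ and the other in $Y$. Two distinct members of the same $C_T$ either differ in a coordinate outside $T$, where they are then adjacent, or differ in some $\omega^{(r)}$. In the latter case Lemma \ref{lem:pair} applies.
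\end{proof}

\subsection{From the graph to strings}
Next we replace every vertex of $X$ by a clique $W$. We cover the resulting graph, together with some harmless additional pairs, by only $(1+O(1/t))\,q|W|$ edge-disjoint bicliques. The device of defining graphs by patterns of unequal coordinates, and partitioning sets of patterns into subcubes, comes from Razborov \cite{Raz} and Huang and Sudakov \cite{HS}.

\begin{proposition}\label{prop:lift}
Let $W=[t^5]^3$ and $L=t^{19}+13t^{18}-2$. There is a map $c\colon X\times W\to S^L$ such that, for all $(x,w),(y,w')\in X\times W$,
\begin{enumerate}
\item[(i)] $\dist(c(x,w),c(y,w'))\le1$;
\item[(ii)] $\dist(c(x,w),c(y,w'))=1$ if $x\sim y$, and also if $x=y$ and $w\ne w'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The \emph{pattern} of a pair $\{(x,w),(y,w')\}$ is the set
\[
\pi(w,w')=\{i\in[3]:w_i\ne w'_i\}.
\]
A pattern is \emph{even} or \emph{odd} according to its size. We construct bicliques on $X\times W$ in four steps.

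\smallskip\noindent\emph{Step 1.} For each $j\in[q]$ and $v\in W$, take the biclique $(A_{j,v},B_{j,v})$, where
\begin{align*}
A_{j,v}&=\{(x,v):x\in X,\ \iota(x)=j\},\\
B_{j,v}&=\{(x,v):x\in X_0,\ \iota(x)<j\}\ \cup\ \{(y,w):y\in Y,\ \iota(y)>j,\ \pi(v,w)=\{1\}\}.
\end{align*}
These are $q|W|=t^{19}$ bicliques.

Consider a pair $\{(x,w),(y,w')\}$. If $\iota(x)=\iota(y)$, it is not covered. Suppose that $\iota(x)<\iota(y)$. Only the bicliques indexed by $(\iota(x),w)$ and $(\iota(y),w')$ can cover the pair. The first does so if and only if $y\in Y$ and the pattern is $\{1\}$. The second does so if and only if $x\in X_0$ and the pattern is $\varnothing$. In particular, no pair is covered twice.

\smallskip\noindent\emph{Step 2.} For each $j\in[3]$, cover exactly once the pairs with $x,y\in Y$, $\varphi_j(x)\ne\varphi_j(y)$ and pattern $[3]\setminus\{j\}$. By Lemma \ref{lem:star}, applied on $Y\times W$ with the labels $(\varphi_j(x),w)$, this takes at most $3t^3|W|=3t^{18}$ bicliques in total.

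\smallskip\noindent\emph{Step 3.} Cover exactly once the pairs with pattern $\{2\}$ for which $x,y$ both lie in $X_0$ or both lie in $Y$. This includes the case $x=y$. By Lemma \ref{lem:star} with the labels $(\mathbf 1[x\in Y],w)$, this takes at most $2t^{15}$ bicliques.

\smallskip
The three steps use different patterns, so no pair has been covered twice. A pair $\{(x,w),(y,w')\}$ has been covered if and only if its pattern belongs to the family $R(x,y)=R(y,x)$ described below.
\begin{itemize}
\item If $x=y$, then $R(x,y)$ consists of the single pattern $\{2\}$.
\item If $x,y\in X_0$ are distinct, then $R(x,y)$ consists of $\varnothing$ and $\{2\}$.
\item If $x\in X_0$ and $y\in Y$, then $R(x,y)$ consists of $\varnothing$ and $\{1\}$ when $\iota(x)<\iota(y)$, and has no members otherwise.
\item If $x,y\in Y$, then $R(x,y)$ consists of $\{2\}$, of $\{1\}$ if $\iota(x)\ne\iota(y)$, and of $[3]\setminus\{j\}$ for each $j$ with $\varphi_j(x)\ne\varphi_j(y)$.
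\end{itemize}
In the last case, the number of even patterns minus the number of odd patterns is $D(x,y)-1$. Hence, whenever $x\sim y$, the family $R(x,y)$ has equally many even and odd patterns, and at most two of each.

\smallskip\noindent\emph{Step 4.} The patterns that remain to be covered form the family
\[
U(x,y)=\begin{cases}
2^{[3]}\setminus R(x,y)&\text{if }x\sim y,\\
2^{[3]}\setminus\{\varnothing,\{2\}\}&\text{if }x=y.
\end{cases}
\]
In both cases $U(x,y)$ consists of $r$ even and $r$ odd patterns for some $r\ge2$.

View $2^{[3]}$ as the $3$-cube, in which an edge of \emph{direction} $i$ joins two sets with symmetric difference $\{i\}$. In this cube, each set is adjacent to all sets of the opposite parity except its complement. So $U(x,y)$ induces $K_{r,r}$ with a matching removed. As $r\ge2$, this graph has a perfect matching. Fix one and call it $M(x,y)=M(y,x)$. For distinct nonadjacent $x,y$, let $M(x,y)$ be empty.

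For $i\in[3]$, let $G_i$ be the graph on $X\times W$ formed by the pairs $\{(x,w),(y,w')\}$ whose pattern lies on an edge of $M(x,y)$ of direction $i$. Label $(x,w)$ by $(x,w_{-i})$, where $w_{-i}$ is $w$ with its $i$th entry deleted. Adjacency in $G_i$ depends only on $x$, $y$ and $\pi(w,w')\setminus\{i\}$, hence only on the labels. Two vertices with the same label $(x,w_{-i})$ could be adjacent only if the edge $\{\varnothing,\{i\}\}$ belonged to $M(x,x)$. This is impossible, since $\varnothing\notin U(x,x)$. By Lemma \ref{lem:star}, $G_i$ can be partitioned into at most $|X|\,t^{10}\le3t^{18}$ bicliques. We add these bicliques for $i=1,2,3$.

Each pattern of $U(x,y)$ lies on exactly one edge of $M(x,y)$. So Step 4 covers exactly once each pair listed in (ii) that was still uncovered, and it covers no other pair. Thus (i) and (ii) hold. The number of bicliques is at most
\[
t^{19}+3t^{18}+2t^{15}+9t^{18}\le L,
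\]
and we pad the strings with jokers to length $L$.
\end{proof}

\subsection{Choosing $k$ blocks out of $\ell$}
As in the proof of \cite[Theorem 2]{AGKP}, we place strings in $k$ out of $\ell$ blocks and record the chosen blocks in a prefix. To obtain a bound that is uniform in $k$, we use as prefixes an addressing of the Johnson graph. An addressing of length $k(\ell-k)$ is given in \cite{ACGKM}. The following one has length $2\ell$ for every $k$.

\begin{lemma}\label{lem:address}
One can assign to each $k$-element set $K\subseteq[\ell]$ a string $a(K)\in S^{2\ell}$ so that $\dist(a(K),a(K'))=k-|K\cap K'|$ for all $K,K'$.
\end{lemma}

\begin{proof}
Index the coordinates by $(i,r)\in[\ell]\times\{0,1\}$. Put $a(K)_{i,r}=\mathbf 1[i\in K]$ if $|K\cap[i-1]|\equiv r\pmod 2$, and $a(K)_{i,r}=*$ otherwise. An index $i$ contributes $1$ to the distance if $i\in K\triangle K'$ and $|(K\triangle K')\cap[i-1]|$ is even, and contributes $0$ otherwise. So the contributing indices are the first, third, fifth, \dots\ elements of $K\triangle K'$. Their number is $|K\triangle K'|/2=k-|K\cap K'|$.
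\end{proof}

\begin{proposition}\label{prop:count}
If $t\ge2$, $\ell\ge k\ge1$ and $d\ge\ell(t^{19}+13t^{18})$, then
\[
n(k,d)\ge2^{k-1}\binom\ell k\,t^{19k}.
\]
\end{proposition}

\begin{proof}
Take $C$ from Lemma \ref{lem:tuples}, and $W$, $L$, $c$ from Proposition \ref{prop:lift}. Consider all triples $(K,\mathbf x,\mathbf w)$, where $K=\{b_1<\dots<b_k\}\subseteq[\ell]$, $\mathbf x=(x_1,\dots,x_k)\in C$ and $\mathbf w=(w^{1},\dots,w^{k})\in W^k$. There are $\binom\ell k2^{k-1}(q|W|)^k=2^{k-1}\binom\ell kt^{19k}$ of them.

To such a triple assign the string consisting of $a(K)$ followed by $\ell$ blocks of length $L$. For $i\in[k]$, block number $b_i$ is $c(x_i,w^{i})$. All other blocks consist of jokers. The length is $\ell(L+2)\le d$, and we pad with jokers to length $d$.

Let $(K,\mathbf x,\mathbf w)$ and $(K',\mathbf x',\mathbf w')$ be distinct triples. The prefixes contribute $k-|K\cap K'|$ to the distance between their strings. By Proposition \ref{prop:lift}(i), each block indexed by $K\cap K'$ contributes at most $1$, and the other blocks contribute $0$. So the distance is at most $k$.

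It remains to see that the distance is positive. If $K\ne K'$, the prefixes contribute at least $1$. If $K=K'$ and $\mathbf x\ne\mathbf x'$, then $x_i\sim x'_i$ for some $i$. If $K=K'$ and $\mathbf x=\mathbf x'$, then $\mathbf w$ and $\mathbf w'$ differ in some coordinate $i$. In the last two cases, block $b_i$ contributes $1$ by Proposition \ref{prop:lift}(ii). Hence the strings are distinct and form a $k$-neighborly family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho=(d/k)^{1/20}\ge15$, and put
\[
t=\lfloor\rho\rfloor,\qquad \Lambda=t^{19}(1+13/t),\qquad \ell=\lfloor d/\Lambda\rfloor .
\]
Since $t\ge15$, we have $\Lambda\le t^{20}\le d/k$. Hence $\ell\ge k$ and $kt^{19}\le d/t$. Also $t\ge\rho-1\ge14\rho/15$. Therefore
\[
(\ell-k+1)\,t^{19}\ge\frac{d}{1+13/t}-kt^{19}\ge d\Bigl(1-\frac{14}t\Bigr)\ge d\Bigl(1-\frac{15}\rho\Bigr)\ge0 .
\]
The lower bound now follows from Proposition \ref{prop:count} and $\binom\ell k\ge(\ell-k+1)^k/k!$.

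For the upper bound, \eqref{eq:HS} and Vandermonde's identity give
\begin{equation}\label{eq:HS2}
n(k,d)\le2^{k-1}\sum_{i=0}^k\binom di\le2^{k-1}\binom{d+k}k\le\frac{2^{k-1}(d+k)^k}{k!}
\end{equation}
for all $1\le k\le d$. Finally, if $k=o(d^{1/21})$, then $k(k/d)^{1/20}\to0$ and $k^2/d\to0$, so both error factors tend to $1$.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary \ref{cor:bp}]
Let $\lambda=(k!\,n/2^{k-1})^{1/k}$. Then $\lambda/k\ge n^{1/k}/(2e)\to\infty$. For large $n$ we have $\bp_k(K_n)\ge\log n\ge k$, so \eqref{eq:HS2} gives $\bp_k(K_n)\ge\lambda-k=(1-o(1))\lambda$.

Conversely, fix $\varepsilon>0$ and let $d=\lceil(1+\varepsilon)\lambda\rceil$. Then $d/k\to\infty$, so $d\,(1-15(k/d)^{1/20})\ge\lambda$ for large $n$. Theorem \ref{thm:main} gives $n(k,d)\ge n$, that is, $\bp_k(K_n)\le d$.
\end{proof}

\emph{Total laminations} are defined recursively in \cite[Section 3.2]{AGKP}. The families $\{*\cdots*\}$ and $\{0,1\}^d$ are total laminations. Any other total lamination $F$ has a coordinate $i$ in which no member has a joker, such that the two subfamilies $\{x\in F:x_i=0\}$ and $\{x\in F:x_i=1\}$ become total laminations when coordinate $i$ is deleted.

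\begin{lemma}\label{lem:lam}
A $k$-neighborly total lamination $F\subseteq S^d$ has at most $\sum_{j=0}^k\binom dj$ members.
\end{lemma}

\begin{proof}
For $x,y\in F$ let $\sigma(x,y)=|\{i:x_i=0,\ y_i=1\}|$, so that $0\le\sigma(x,y)\le k$. The family $F$ has a linear order in which $x<y$ implies $\sigma(x,y)\ge1$. For $\{0,1\}^d$ take the lexicographic order. In the recursive step, order both subfamilies by induction and put the one with $x_i=0$ first.

Consider the matrix with rows and columns indexed by $F$ and entries
\begin{align*}
N(x,y)&=\sum_{I\subseteq[d],\ |I|\le k}(-1)^{|I|}\prod_{i\in I}\mathbf 1[x_i=0]\prod_{i\in I}\mathbf 1[y_i=1]\\
&=\sum_{j=0}^k(-1)^j\binom{\sigma(x,y)}j=\mathbf 1[\sigma(x,y)=0].
\end{align*}
By the first expression its rank is at most $\sum_{j=0}^k\binom dj$. By the last it is triangular with unit diagonal, so its rank is $|F|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
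Part (a) is immediate from Theorem \ref{thm:main}, and so is (d), since $b(d)\sim d^2/2$. If the inequality in (b) held for all large $d$, then summing it over $d$ would give $g_k\le g_{k-1}/k$. But $g_k=2g_{k-1}/k$, where $g_1=1$. Finally, by Lemma \ref{lem:lam} a $k$-neighborly total lamination has at most $(1+o(1))d^k/k!$ members, which gives (c).
\end{proof}

\section{The upper bound for large $k$}\label{sec:upper}

We prove Theorem \ref{thm:upper} by an entropy argument. It uses a coordinate-by-coordinate coupling in the spirit of Marton \cite{Marton}, chosen here to maximize disagreement.

Let $F\subseteq S^d$ be a nonempty $k$-neighborly family. Fix $u\in[\sqrt2-1,1]$ and put $\mu=\log(1/u)\ge0$.

\subsection{An entropy identity}
Choose $\xi\in F$ uniformly at random, and obtain $P\in\{0,1\}^d$ by replacing the jokers of $\xi$ with independent fair bits. Distinct members of $F$ have positive distance, so $P$ determines $\xi$; write $\xi=f(P)$. The entropy of $P$ therefore equals $\log|F|$ plus the expected number of jokers in $\xi$.

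Write $P_{<i}=(P_1,\dots,P_{i-1})$. For a prefix $a\in\{0,1\}^{i-1}$ of positive probability, let
\[
p(a)=\Pr[P_i=1\mid P_{<i}=a],\qquad s(a)=\Pr[\xi_i=*\mid P_{<i}=a].
\]
The chain rule for entropy gives
\begin{equation}\label{eq:chain}
\log|F|=\sum_{i=1}^d\mathbb E\bigl[h(p(P_{<i}))-s(P_{<i})\bigr].
\end{equation}
Since jokers are replaced by independent fair bits, we also have
\begin{equation}\label{eq:joker}
\Pr[\xi_i=*,\ P_i=b\mid P_{<i}=a]=s(a)/2\qquad(b=0,1).
\end{equation}

\subsection{The coupling}
Let $\theta_1,\dots,\theta_d$ be independent and uniform on $[0,1]$. Generate two strings $P,P'$ by
\[
P_i=\mathbf 1[\theta_i<p(P_{<i})],\qquad P'_i=\mathbf 1[\theta_i>1-p(P'_{<i})].
\]
Each has the distribution described above. Put $\xi=f(P)$ and $\xi'=f(P')$.

The string $P$ is a function of $P_{\le i}$ and $\theta_{i+1},\dots,\theta_d$, and the latter variables are independent of $(P_{\le i},P'_{\le i})$. Consequently,
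\begin{equation}\label{eq:markov}
\Pr[\xi_i=*\mid P_{\le i},P'_{\le i}]=\Pr[\xi_i=*\mid P_{\le i}],
\end{equation}
and the same holds with the two copies exchanged.

\begin{lemma}\label{lem:local}
Fix $i$, and condition on an event $\{P_{<i}=a,\ P'_{<i}=a'\}$ of positive probability. Write $p=p(a)$, $s=s(a)$, $p'=p(a')$ and $s'=s(a')$. Let $\gamma$ be the conditional probability that $\{\xi_i,\xi'_i\}=\{0,1\}$. Then
\[
h(p)-s+h(p')-s'\le2\log(1+u)+\mu\gamma .
\]
\end{lemma}

\begin{proof}
If $p+p'\le1$, then almost surely $P_i$ and $P'_i$ are not both $1$. If $p+p'\ge1$, then almost surely they are not both $0$. So, by exchanging the symbols $0$ and $1$ and exchanging the two copies if necessary, we may assume that $p+p'\le1$ and $p\le p'$. Then $(P_i,P'_i)$ equals $(1,0)$ with probability $p$ and $(0,1)$ with probability $p'$. If $p'=1$, then $p=0$ and the lemma is trivial. So assume that $p'<1$.

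By \eqref{eq:joker} and \eqref{eq:markov}, the conditional probability that $P_i\ne P'_i$ and $\xi_i=*$ is
\[
\frac s2+p'\cdot\frac{s}{2(1-p)}=\kappa s,\qquad\text{where }\kappa=\frac12\Bigl(1+\frac{p'}{1-p}\Bigr).
\]
Likewise, the conditional probability that $P_i\ne P_i'$ and $\xi'_i=*$ is $\frac{s'}2\bigl(1+\frac p{1-p'}\bigr)$. This is at most $\kappa s'$, because $p'(1-p')-p(1-p)=(p'-p)(1-p-p')\ge0$.

If $P_i\ne P'_i$ and neither $\xi_i$ nor $\xi_i'$ is a joker, then $\{\xi_i,\xi'_i\}=\{0,1\}$. Hence $\gamma+\kappa(s+s')\ge p+p'$, and so
\[
\mu\gamma+s+s'\ge\min\{\mu,1/\kappa\}\,(p+p').
\]
Since $2\log(1+u)\ge1$, it now suffices to prove the two inequalities
\begin{align}
h(p)+h(p')-\mu(p+p')&\le2\log(1+u),\label{eq:one}\\
h(p)+h(p')-(p+p')/\kappa&\le1.\label{eq:two}
\end{align}

By concavity of the logarithm,
\[
h(p)-\mu p=p\log\frac up+(1-p)\log\frac1{1-p}\le\log(1+u),
\]
and similarly for $p'$. This gives \eqref{eq:one}.

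For \eqref{eq:two}, write $p=\frac12-x$ and $p'=\frac12-y$. Our assumptions say that $|y|\le x$. Therefore
\[
\frac{p+p'}\kappa=\frac{(1-x-y)(1+2x)}{1+x-y}=1-\frac{2x(x+y)}{1+x-y}\ge1-2x(x+y).
\]
Since $h''\le-4/\ln2<-5$, we have $h(\frac12-z)\le1-\frac52z^2$ for $|z|\le\frac12$. So the left side of \eqref{eq:two} is at most
\[
1-\tfrac52(x^2+y^2)+2x(x+y)=1-\tfrac12\bigl((x-2y)^2+y^2\bigr)\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Average Lemma \ref{lem:local} over the prefixes, sum over $i$, and apply \eqref{eq:chain} to both copies. Since $\dist(\xi,\xi')\le k$ always holds, we obtain
\[
2\log|F|\le2d\log(1+u)+\mu\,\mathbb E\dist(\xi,\xi')\le2d\log(1+u)+\mu k .
\]
This says that $|F|\le(1+u)^du^{-k/2}$.

The two special cases follow by taking $u=\sqrt2-1$ and $u=k/(2d-k)$. The latter value lies in $[\sqrt2-1,1]$ exactly when $(2-\sqrt2)d\le k\le d$. Finally, if $k/d\to\alpha\in[2-\sqrt2,1]$, then $u=\alpha/(2-\alpha)$ gives $\frac1d\log n(k,d)\le h(\alpha/2)+o(1)$. The Hamming ball of radius $\lfloor k/2\rfloor$ gives the matching lower bound.
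\end{proof}

The exponential growth rate for $0<\alpha<2-\sqrt2$ remains open. For small $\alpha$, Theorem \ref{thm:main} shows that every limit point of $\frac1d\log n(k,d)$, as $k/d\to\alpha$, equals $\alpha\log(2e/\alpha)+O(\alpha^{21/20})$.

\end{document}
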